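# Degenerate Munk layers in an arbitrary smooth basin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Munk equation $\partial_x\psi-\varepsilon\Delta^2\psi=\tau$ in a bounded planar domain as $\varepsilon\to0$. Dalibard and Saint-Raymond approximated its solution with an error $o(\varepsilon^{1/8})$ in the energy norm, under several hypotheses on the points where the coast is horizontal. We remove all of these hypotheses and reduce the error to $O(\varepsilon^{5/24})$. The result holds in every $C^4$ domain, with or without islands, for every $\tau\in H^1$. For smooth data we reach an error smaller than any prescribed power of $\varepsilon$. We also justify the eastern boundary layer.

## 1. Introduction

A singular perturbation of a transport equation creates boundary layers whose thickness depends on the angle between the characteristics and the boundary. Their usual description fails where this angle vanishes. The standard remedies are to switch off the data near such points, or to prescribe how the angle vanishes. We show that neither is needed for the Munk model of ocean circulation.

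### 1.1. The Munk problem

Let $\Omega\subset\mathbb R^2$ be bounded and connected, with $C^4$ boundary. We consider
$$\partial_x\psi-\varepsilon\Delta^2\psi=\tau\ \text{ in }\Omega,\qquad \psi=\partial_n\psi=0\ \text{ on }\partial\Omega. \tag{1.1}$$
The formal limit is the Sverdrup solution
$$\psi^0(x,y)=-\int_x^{x_E}\tau(x',y)\,dx',\qquad x_E=\inf\{x'>x:(x',y)\notin\Omega\}.$$
The two layer thicknesses are $\delta=\varepsilon^{1/4}$ and $\ell=\varepsilon^{1/3}$. On an open set $U$, the energy norm and its dual are
$$\|v\|_{\varepsilon,U}=\sum_{k=0}^2\delta^k\|\nabla^kv\|_{L^2(U)},\qquad \|R\|_{*,U}=\sup\{\langle R,\phi\rangle:\phi\in C_c^\infty(U),\ \|\phi\|_{\varepsilon,U}\le1\}.$$
We omit $U$ when it is clear, and $\|\cdot\|$ is an $L^2$ norm. Throughout, $\varepsilon$ is small and the constants in $\lesssim$ do not depend on it.

**Known results.** Desjardins and Grenier [DG] obtained expansions of every order for a time-dependent model. Their basin lies between two graphs, and $\tau$ vanishes near the extreme latitudes. De Ruijter [R] described formally the parabolic layers along horizontal coasts. Convergence in the presence of islands is proved in [BGR].

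The closest work is that of Dalibard and Saint-Raymond [DS]. For $\tau\in W^{4,\infty}$ they construct $\psi_{app}$ with $\|\psi-\psi_{app}\|_\varepsilon=o(\varepsilon^{1/8})$. With $n$ the outer normal, they assume that $\{n_x=0\}$ has finitely many components, and that:

- (H2) $n_x$ vanishes there like a power or like $e^{-c/|s|}$, where $s$ is arc length;
- (H3) no two of these components lie at the same latitude;
- (H4) $n_x=O(s^4)$ where an eastern and a western coast meet in a non-convex way.

The last hypothesis excludes, for instance, a circular island. Their error bound does not resolve the western layer in $L^2$, nor the eastern layer in either $L^2$ or $H^2$.

We know of no later work that lifts these restrictions. The expansions of Dalibard and Gentil [DGe] concern a stratified fluid over a plane slope. For second-order equations, particular contacts with the characteristics have been studied in detail: rectangles [EJ, IL], the disc [JT] and inflexion points [Le].

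**Treatment of the degeneracy.** Put $t=-x$ and $f=-\tau$, so that $t$ increases westward. Then (1.1) reads $L\psi=f$, and we compare $L$ with a parabolic operator $P$:
$$L=\partial_t+\varepsilon\Delta^2,\qquad P=\partial_t+\varepsilon\partial_y^4 .$$
As in [R, DS], $P$ governs the horizontal layers. We let it carry the whole forcing, with Dirichlet conditions on the true coast and no truncation near tangencies. The key estimate, Lemma 2.2, sees the coast only through its running maximum or minimum. The number and the order of the tangencies therefore play no role. On sloping western coasts $P$ produces a layer of the wrong thickness, which we replace by an explicit formula.

**Stability.** The next lemma combines the exponential weight of Bresch and Colin [BC] with localizing weights of the kind used for convection-diffusion equations in [JSW].

**Lemma 1.1.** *Suppose that $\partial_t\varphi\le0$ and $\delta|\nabla\varphi|+\delta^2|\nabla^2\varphi|\lesssim1$. Then $\|e^\varphi v\|_\varepsilon\lesssim\|e^\varphi Lv\|_*$ for $v\in H_0^2(\Omega)$.*

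*Proof.* Let $\varphi_1=\varphi-\lambda t$ with $1\le\lambda\le1/\delta$, and $\tilde v=e^{\varphi_1}v$. Then
$$\langle e^{\varphi_1}Lv,\tilde v\rangle=-\int\partial_t\varphi_1\,\tilde v^2+\varepsilon\int\Big[(\Delta\tilde v+|\nabla\varphi_1|^2\tilde v)^2-(2\nabla\varphi_1\cdot\nabla\tilde v+\Delta\varphi_1\tilde v)^2\Big].$$
Since $\|\nabla\tilde v\|^2\le\|\tilde v\|\|\Delta\tilde v\|$, this is at least $(\lambda-C)\|\tilde v\|^2+\frac\varepsilon4\|\Delta\tilde v\|^2$, with $C$ independent of $\lambda$. Take $\lambda=C+1$. ∎

With $\varphi=0$, this coercivity also gives existence and uniqueness for (1.1).

We shall use the following local version. Let $\Phi\le0$ be a fixed smooth function with $\partial_t\Phi\le0$ and $\Phi=0$ on $U$. Let $v\in H_0^2(\Omega)$ and $Lv=R_1+R_2$, where $R_2$ is supported in $\{\Phi\le-2\}$. The choice $\varphi=\Phi/\delta$ gives
$$\|v\|_{\varepsilon,U}\lesssim\|R_1\|_*+e^{-1/\delta}\|R_2\|_*. \tag{1.2}$$

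### 1.2. Geometric setting

Let $\Gamma_E$, $\Gamma_W$, $\Gamma_H$ be the parts of $\partial\Omega$ where $n_x>0$, $n_x<0$, $n_x=0$. We assume nothing about $\Gamma_H$.

A *zonal segment* is a connected component of a horizontal section of $\Omega$. The singular set $\Sigma$ is the union of $\Gamma_H$ and of the closed zonal segments whose eastern end lies in $\Gamma_H$.

An arc of $\Gamma_E\cup\Gamma_W$ is a graph $t=g(y)$. Near it we write
$$z=|t-g(y)|,\qquad \mu(y)=\ell\,(1+g'(y)^2)^{2/3}.$$
The Munk profile $W$ is defined by $W''+W'+W=0$, $W(0)=1$, $W'(0)=0$. It decays exponentially, and it satisfies $W'''=W$ and $W''(0)=-1$.

If $\Omega$ has islands with coasts $C_1,\dots,C_k$, the physical problem differs from (1.1); see [DS]. On these coasts, the condition $\psi=0$ is replaced by
$$\psi_{|C_j}=c_j,\qquad \varepsilon\int_{C_j}\partial_n\Delta\psi=\omega_j, \tag{1.3}$$
where the circulations $\omega_j$ are given and the constants $c_j$ are unknown.

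### 1.3. Approximation results

**Theorem 1.** *Let $\Omega$ be any bounded connected $C^4$ domain and let $\|\tau\|_{H^1}\le1$. The function*
$$\psi_{app}=\psi^{int}+\psi_H+\psi_W+\psi_E\in H_0^2(\Omega)$$
*constructed in Section 3 depends linearly on $\tau$ and satisfies*
$$\|(\partial_x-\varepsilon\Delta^2)\psi_{app}-\tau\|_*+\|\psi-\psi_{app}\|_\varepsilon\lesssim\varepsilon^{5/24}.$$
*Here $\psi^{int}$ is the Sverdrup solution for a mollified forcing, $\psi_H$ collects the parabolic layers, and $\psi_W,\psi_E$ have explicit exponential profiles. Moreover*
$$\|\psi^{int}-\psi^0\|\lesssim\varepsilon^{1/4},\quad\|\psi_H\|\lesssim\varepsilon^{1/8},\quad\|\psi_W\|\lesssim\varepsilon^{1/6},\quad\|\psi_E\|\lesssim\varepsilon^{1/3}.$$
*In particular, $\|\psi-\psi^0\|\lesssim\varepsilon^{1/8}$.*

The second theorem treats the layers one at a time.

**Theorem 2.** *(a) Extend $\psi^0$ by zero. Suppose that, for some interval $I$, the function $y\mapsto\int_I\psi^0\,dx$ has two different one-sided limits at $y_0$. Let $U$ be the intersection of $\Omega$ with a neighbourhood of $\bar I\times\{y_0\}$. Then*
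$$\|\psi-\psi^0\|_{L^2(U)}\gtrsim\varepsilon^{1/8},\qquad\|\psi\|_{H^2(U)}\gtrsim\varepsilon^{-3/8}.$$

*(b) Let $\tau\in H^4$. Every point of $(\Omega\setminus\Sigma)\cup\Gamma_E$ has a neighbourhood $U$ in $\Omega$ on which*
$$\big\|\psi-\psi^0-\mu\,\tau_{|\Gamma_E}(1-e^{-z/\mu})\big\|_{\varepsilon,U}\lesssim\varepsilon^{2/3}.$$
*Here $z$, $\mu$ and the trace refer to the eastern end of the zonal segment.*

*(c) Let $\tau\in H^4$. Every point of $\Gamma_W\setminus\Sigma$ has a neighbourhood $U$ in $\Omega$ on which*
$$\big\|\psi-\psi^0+\psi^0_{|\Gamma_W}W(z/\mu)\big\|_{\varepsilon,U}\lesssim\varepsilon^{1/3}.$$

By (a), Theorem 1 describes the northern, southern and interior layers with relative error $O(\varepsilon^{1/12})$, both in $L^2$ and in $H^2$. The exponent $1/8$ is also optimal, as the annulus with $\tau=1$ shows. Where their amplitudes do not vanish, (b) and (c) give the eastern and western layers with relative errors $O(\varepsilon^{1/6})$ in $L^2$ and $O(\varepsilon^{1/3})$ in $H^2$.

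**Theorem 3.** *Let $\partial\Omega$ and $\tau$ be $C^\infty$. For every $\nu$ there is $\psi^\nu_{app}\in H_0^2(\Omega)$, linear in $\tau$, with $\|\psi-\psi_{app}^\nu\|_\varepsilon\lesssim\varepsilon^\nu$. It is assembled with cutoffs from the solutions of finitely many reduced problems of three kinds:*

- *the Sverdrup equation;*
- *the equation $Pu=R$ in one of finitely many fixed channels;*
- *ordinary differential equations with constant coefficients across the coast.*

**Proposition 4.** *The error bounds of Theorems 1 and 3 also hold under the island conditions (1.3). The constants $c_j$ are then approximated by solving a finite linear system.*

### 1.4. Plan

Section 2 analyses the model layers. Section 3 assembles them from east to west. Section 4 estimates the remainders and proves the three theorems. Islands are treated in the Appendix.

## 2. Analysis of the layers

Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\zeta(z)=1-\vartheta(z/z_0)$, where $z_0>0$ is small and independent of $\varepsilon$. Set
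$$M_0=1,\qquad M_k=\delta^{1/2-k}\quad(k\ge1).$$
Then $\ell M_{k+1}\le M_k\le M_{k+1}$ and $\ell M_1=\varepsilon^{5/24}$.

### 2.1. Sheared coordinates

Above a graph $y=h(t)$, put
$$z=y-h(t),\qquad p=h',\qquad a=1+p^2,\qquad T=\partial_t+p\,\partial_y .$$
Then $\partial_z=\partial_y$, and $T$ is the $t$-derivative at fixed $z$. We have
$$\partial_t^2=p^2\partial_z^2+E,\qquad E=T^2-2p\,T\partial_z-p'\partial_z .$$
Hence $\Delta=a\partial_z^2+E$. Since $\partial_z$ commutes with $E$ and with $a$,
$$\Delta^2X=a^2\partial_z^4X+\Delta EX+\partial_z^2E(aX). \tag{2.1}$$
The same formula holds after a reflection, or after exchanging $t$ and $y$.

### 2.2. Eastern and western layers

**Lemma 2.1.** *Near a compact arc of $\Gamma_E\cup\Gamma_W$, let $X=A(y)\Theta(z/\mu)$. Take $\Theta(Z)=e^{-Z}$ on $\Gamma_E$, and $\Theta\in\{W,W'\}$ on $\Gamma_W$. Then $\|X\|\lesssim\ell^{1/2}\|A\|$ and*
$$\|LX\|_*\lesssim\ell\|A\|_{H^1}+\ell^2\|A\|_{H^2},\qquad\|X\|_\varepsilon\lesssim\|A\|+\ell\|A\|_{H^1}+\ell^2\|A\|_{H^2}.$$
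*The same bounds hold for $\zeta X$.*

*Proof.* With $a=1+g'^2$, the choice of $\mu$ gives $\partial_tX+\varepsilon a^2\partial_z^4X=0$. By (2.1),
$$\|LX\|_*\lesssim\delta^2\big(\|EX\|+\|E(aX)\|\big).$$
Now use $\|\partial_z^kT^jX\|\lesssim\ell^{1/2-k}\|A\|_{H^j}$ for $j\le2$, and $\delta^2=\ell^{3/2}$. The cutoff creates only exponentially small errors. ∎

### 2.3. Northern, southern and interior layers

A *channel* is a set
$$D=\{t_0<t<t_1,\ h_-(t)<y<h_+(t)\},$$
with *walls* $h_\pm\in C^4([t_0,t_1])$ and $\eta_0=\min(h_+-h_-)>0$. We flatten it by
$$y=h_-+\eta+\vartheta(3\eta/\eta_0)(h_+-h_--\eta_0),\qquad0<\eta<\eta_0 .$$
Let $T$ be the $t$-derivative at fixed $\eta$. If $12z_0<\eta_0$, it agrees with the field of §2.1 in the *collar* $z\le4z_0$ of each wall. We write all formulas for the lower wall. For the upper one, $z=h_+-y$ and $p=-h_+'$.

In these coordinates $P=T+\beta\partial_\eta+\varepsilon\mathcal A$, where $\mathcal A$ is elliptic of order four in $\eta$. The coefficients are smooth in $\eta$ and $C^3$ in $t$. The associated forms on $H_0^2(0,\eta_0)$ are bounded and satisfy Gårding's inequality. By Lions' theorem [Br, Theorem 10.9], the Dirichlet problem for $P$ is well posed for $L^2$ initial data and $L^2_tH^{-2}$ sources.

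Put $|v|=\|v\|+\delta^2\|\partial_y^2v\|$ on $L^2_tH_0^2$, and let $|\cdot|_*$ be the dual norm. The term $\beta\partial_\eta$ is antisymmetric up to a bounded operator. For zero initial data, Gronwall's lemma therefore gives
$$|v|\lesssim|Pv|_*. \tag{2.2}$$

We consider forcings $f\in C_c^\infty(\mathbb R^2)$ such that, for a fixed $t_0'>t_0$,
$$f=0\ \text{ for }t\le t_0',\qquad\|f\|_{H^k}\lesssim\delta^{1-k}\quad(k\ge1). \tag{2.3}$$
Let $u$ solve $Pu=f$ in $D$, with $u=\partial_yu=0$ on the walls and $u=0$ at $t=t_0$. The Sverdrup solution in $D$ is
$$u^0(t,y)=\int_{t_0}^tf(s,y)\mathbf 1_{J(s,t)}(y)\,ds,\qquad J(s,t)=\Big\{y:\max_{[s,t]}h_-<y<\min_{[s,t]}h_+\Big\}.$$

**Lemma 2.2.** *There is a function $u^\sharp$ with*
$$\|u-u^\sharp\|+\|u^\sharp-u^0\|+\delta\|\partial_yu^\sharp\|\lesssim\delta^{1/2}.$$

*Proof.* Let $S(t,s)$ be the solution operator of $Pv=0$. It is an $L^2$ contraction. For a solution $v$, the function $\tilde v=e^{\pm y/\delta}v$ satisfies
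$$\frac12\frac d{dt}\|\tilde v\|^2=-\int\big(\delta^4\tilde v_{yy}^2-6\delta^2\tilde v_y^2+\tilde v^2\big)\,dy\le8\|\tilde v\|^2. \tag{2.4}$$
The moving walls contribute nothing, because $v$ and $v_y$ vanish there.

Fix $s<t$. Let $k_-=\max_{[s,t]}h_-$ and $k_+=\min_{[s,t]}h_+$. Put
$$\phi=f(s,\cdot),\qquad m(s)=\|\phi\|_{H^1}+\delta\|\phi''\|,\qquad\phi^\sharp=\phi\,\vartheta\Big(\frac{y-k_-}\delta\Big)\vartheta\Big(\frac{k_+-y}\delta\Big).$$
Since $\|\phi\|_\infty\lesssim m(s)$,
$$\|\phi^\sharp-\phi\mathbf 1_{J(s,t)}\|+\delta\|\partial_y\phi^\sharp\|+\delta^2\|\partial_y^2\phi^\sharp\|\lesssim\delta^{1/2}m(s).$$
The function $\phi^\sharp$ satisfies the wall conditions throughout $[s,t]$. The energy estimate for $S(\cdot,s)\phi^\sharp-\phi^\sharp$ therefore yields
$$\|S(t,s)\phi^\sharp-\phi^\sharp\|\lesssim\delta^2\|\partial_y^2\phi^\sharp\|\lesssim\delta^{1/2}m(s).$$

Next write $\phi-\phi^\sharp=\phi_-+\phi_+$ with $|\phi_\pm|\le|\phi|$, where $\phi_-$ is supported in $y\le k_-+2\delta$ and $\phi_+$ in $y\ge k_+-2\delta$. Choose $r\in[s,t]$ with $h_-(r)=k_-$. At time $r$, the weight $e^{(y-k_-)/\delta}$ is at least $1$ on the whole section of $D$. By (2.4),
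$$\|S(t,s)\phi_-\|\le\|S(r,s)\phi_-\|\lesssim\|e^{(y-k_-)/\delta}\phi_-\|\lesssim\delta^{1/2}m(s).$$
The term $\phi_+$ is symmetric.

Set $u^\sharp(t)=\int_{t_0}^t\phi^\sharp\,ds$. The lemma follows from Duhamel's formula, since $\int m(s)\,ds\lesssim1$. ∎

In the collar, we set
$$v=\zeta(z)u,\qquad F=Pv,\qquad\alpha(t)=\ell^2\,\partial_z^2u_{|z=0},$$
and we extend $v$ and $F$ by zero to all $z>0$.

**Lemma 2.3.**

*(i) $|T^ku|\lesssim M_k$ for $k\le3$.*

*(ii) If $K\subset\overline D$ is compact and avoids the walls, then for all $k$,*
$$\|\nabla^ku\|_{L^2(K)}+\|\nabla^k\partial_tu\|_{L^2(K)}\lesssim M_k .$$

*(iii) For $k\le2$ and $i\le4$,*
$$\|\partial_z^iT^kF\|\lesssim M_{i+k},\qquad\|(\ell\partial_z)^i(\delta\partial_z)^2T^kv\|\lesssim M_k,\qquad\|\alpha^{(k)}\|\lesssim M_k .$$

*Proof.* Since $f$ vanishes near $t_0$, difference quotients show that $T^ku\in L^2_tH_0^2$ for $k\le3$. Reading the equation as an ODE in $\eta$ then gives $T^ku\in L^2_tH^6$ for $k\le2$, and $u\in L^2_tH^{10}$. This justifies the computations below.

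(i) The case $k=0$ is (2.2). For $k\ge1$,
$$PT^ku=T^kf-\sum_{j<k}\binom kj\big(\beta^{(k-j)}\partial_\eta+\varepsilon\mathcal A^{(k-j)}\big)T^ju, \tag{2.5}$$
where superscripts denote $t$-derivatives of the coefficients. We bound each term in $|\cdot|_*$.

- The forcing satisfies $\|T^kf\|\lesssim M_k$.
- The terms containing $\mathcal A$ are bounded by $|T^ju|$.
- The terms containing $\beta$ with $j\ge1$ are bounded by $\delta^{-1}\|T^ju\|\lesssim M_{j+1}$, after one integration by parts.
- The term containing $\beta$ with $j=0$ is bounded by $\delta^{-1}\|u-u^\sharp\|+\|\partial_yu^\sharp\|\lesssim M_1$, by Lemma 2.2.

We conclude by (2.2) and induction.

(ii) Let $\|\phi\|_{(s)}=\|(1-\delta^2\partial_y^2)^{s/2}\phi\|$ on $(t_0,t_1)\times\mathbb R$. If $\phi$ vanishes near $t_0$, the Fourier transform in $y$ gives $\|\phi\|_{(s+4)}\lesssim\|P\phi\|_{(s)}$.

Let $q=\delta\partial_yu$. Let $\chi,\tilde\chi$ be cutoffs supported between the walls, with $\tilde\chi=1$ near $\operatorname{supp}\chi$. Then
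$$P(\chi q)=\chi\delta f_y+\chi_tq+\varepsilon[\partial_y^4,\chi]q,$$
so $\|\chi q\|_{(s+1)}\lesssim\delta+\|\tilde\chi q\|_{(s)}$. Lemma 2.2 gives $\|\tilde\chi q\|_{(-1)}\lesssim\delta^{1/2}$. By induction, $\|\partial_y^ku\|_{L^2(K)}\lesssim M_k$. The derivatives in $t$ are then obtained from $\partial_tu=f-\varepsilon\partial_y^4u$.

(iii) The bound on $F=\zeta f-p\zeta'u+\varepsilon[\partial_z^4,\zeta]u$ follows from (ii). Put $q_k=(\delta\partial_z)^2T^kv$. By (i), $\|q_k\|\lesssim M_k$ for $k\le3$. Differentiating $Tv-p\partial_zv+\varepsilon\partial_z^4v=F$ gives
$$(\ell\partial_z)^4q_k=\ell(\delta\partial_z)^2T^kF-\ell q_{k+1}+\sum_{j\le k}\binom kjp^{(k-j)}\ell\partial_zq_j. \tag{2.6}$$
We absorb $\ell\partial_zq_k$ by interpolating between $q_k$ and $(\ell\partial_z)^4q_k$. The second bound follows by induction on $k$. Finally $\alpha^{(k)}=\ell^{1/2}q_{k|z=0}$, and the trace inequality bounds its norm by $\|q_k\|+\|\ell\partial_zq_k\|$. ∎

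## 3. Building the approximate solution

### 3.1. Reduction to channels

**Lemma 3.1.** *Every point of $\overline\Omega\setminus\Gamma_E$ lies in a rectangle $\mathcal Q=(t_0,t_1)\times(y_0-r,y_0+r)$ for which there is a channel $D$ over $(t_0,t_1)$ with one of the following properties.*

*(a) $\Omega\cap\mathcal Q=D\cap\mathcal Q$, and the side $t=t_1$ of $\overline{\mathcal Q}$ misses $\overline\Omega$.*

*(b) $\Omega\cap\mathcal Q=D\cap\mathcal Q\cap\{t<g(y)\}$, where $\Gamma=\{t=g(y),\ |y-y_0|\le r\}$ is an arc of $\Gamma_W$ contained in $D$.*

*The walls are as smooth as $\partial\Omega$.*

*Proof.* Let the point be $(s_0,y_0)$, and let $s_1=\inf\{t>s_0:(t,y_0)\notin\overline\Omega\}$. The segment $[s_0,s_1]\times\{y_0\}$ lies in $\overline\Omega$. Its points on $\partial\Omega$ belong to $\Gamma_H$, except that $(s_1,y_0)$ may belong to $\Gamma_W$.

Let $K_\pm$ be the set of $t\in[s_0,s_1]$ such that $(t,y_0)\in\partial\Omega$ and $n=\pm e_y$. These two sets are compact and disjoint. By the implicit function theorem, they have neighbourhoods $O_\pm$ with disjoint closures over which, near $y=y_0$, the domain is $\{y<k_+(t)\}$ and $\{y>k_-(t)\}$ respectively. We may assume $|k_\pm-y_0|<1$. If $(s_1,y_0)\in\Gamma_W$, we keep $s_1$ out of $\overline{O_\pm}$.

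Take $\theta_\pm\in C_c^\infty(O_\pm;[0,1])$ equal to $1$ near $K_\pm$, and set
$$h_\pm=\theta_\pm k_\pm+(1-\theta_\pm)(y_0\pm1).$$
Choose $t_0<s_0$ and $t_1>s_1$ close to these points, with $(t_1,y_0)\notin\overline\Omega$. Then $h_-<h_+$, and each $t\in[t_0,t_1]$ falls in one of three cases:

- one of $\theta_\pm$ equals $1$ near $t$;
- $(t,y_0)\in\Omega\cap D$;
- $(s_1,y_0)\in\Gamma_W$ and $t\ge s_1$.

In each case the required identity holds near $(t,y_0)$. Compactness provides $r$. ∎

Near a point of $\Gamma_E$ we have $\Omega=\{t>g(y)\}$. There we use an *eastern patch* $\{|t-g(y)|<z_0,\ |y-y_0|<r\}$, small enough that this description holds for $|t-g(y)|<3z_0$.

Cover $\overline\Omega$ by finitely many rectangles and eastern patches. Extend $-\tau$ to $H^1(\mathbb R^2)$, split it by a subordinate partition of unity, and mollify each piece at scale $\delta$. This changes the forcing by $O(\delta)$ in $L^2$. Each piece, again called $f$, satisfies $\|f\|_{H^k}\lesssim\delta^{1-k}$ for $k\ge1$.

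### 3.2. The eastern coast

For a piece in an eastern patch, put
$$u^0=\int_{g(y)}^tf(s,y)\,ds,\qquad A=\mu f_{|z=0},\qquad\Psi_E=u^0+A\,(e^{-z/\mu}-1). \tag{3.1}$$
Then $\zeta\Psi_E\in H_0^2(\Omega)$, and
$$L(\zeta\Psi_E)=f+\zeta'u^0-\zeta'A+\varepsilon\Delta^2\big(\zeta(u^0-A)\big)+L(\zeta Ae^{-z/\mu}).$$
We have $\|u^0\|_{H^2}\lesssim\delta^{-1}$, and $\|A\|_{H^k}\lesssim\ell\delta^{-k}$ for $k\le2$. By Lemma 2.1, the last three terms are $O(\delta)$ in $\|\cdot\|_*$.

It remains to treat the forcing $-\zeta'u^0$. It is bounded in $H^1$ and supported in a fixed compact subset of $\Omega$. We split it among rectangles from Lemma 3.1 and mollify again. All the remaining pieces now lie in rectangles and satisfy (2.3).

### 3.3. The parabolic term and its wall correctors

For a piece $f$ in a rectangle $\mathcal Q$, let $u$ be the channel solution of §2.3. Where $p\ne0$, define
$$w=(\varepsilon/|p|)^{1/3},\qquad\tilde w=a^{2/3}w .$$
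These are the thicknesses, measured in $z$, of the layers of $P$ and of $L$. The wall is a western coast where $p>0$. There we exchange one layer for the other:
$$B=\vartheta(p/\delta)\,p^{-2/3}\alpha\,W(z/w),\qquad V=B-\vartheta(p/\delta)\,p^{-2/3}\alpha\,W(z/\tilde w). \tag{3.2}$$
Note that $V=\partial_zV=0$ at $z=0$. We set $\Psi_D=u+\sum_{\rm walls}\zeta V$.

### 3.4. The western end

In case (a) of Lemma 3.1, let $B_\Gamma=0$. In case (b), let $z=g(y)-t$ and
$$B_\Gamma=\zeta(z)\big[-u_{|\Gamma}\,W(z/\mu)+\mu\,(\partial_xu)_{|\Gamma}\,W'(z/\mu)\big]. \tag{3.3}$$
For small $z_0$, its support avoids the collars and the side $t=t_0$. It cancels both traces of $u$ on $\Gamma$.

Let $\chi(y)$ be compactly supported in $|y-y_0|<r$ and equal to $1$ near the latitudes of $\operatorname{supp}f$. The function $\chi(\Psi_D+B_\Gamma)$ on $\Omega\cap\mathcal Q$, extended by zero, belongs to $H_0^2(\Omega)$. We define
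$$\psi_{app}=\sum_{\rm patches}\zeta\Psi_E+\sum_{\mathcal Q}\chi\,(\Psi_D+B_\Gamma).$$
Its four parts are
$$\psi^{int}=\sum_{\rm patches}\zeta u^0+\sum_{\mathcal Q}\chi u^0,\qquad\psi_H=\sum_{\mathcal Q}\chi(u-u^0),$$
$$\psi_W=\sum_{\mathcal Q}\chi\Big(B_\Gamma+\sum_{\rm walls}\zeta V\Big),\qquad\psi_E=\sum_{\rm patches}\zeta A(e^{-z/\mu}-1).$$

## 4. Remainder estimates and convergence

### 4.1. The remainder in a channel

**Lemma 4.1.** *Let $\sigma=\pm1$ and $\phi\in H^8(\mathbb R_+)$, with $\phi'(0)=0$. If $\sigma=1$, assume also that $\phi''(0)=0$. Put $G=\phi^{(4)}-\sigma\phi'$. Then*
$$\|\phi^{(8)}\|\lesssim\|G''\|+\|G^{(4)}\|+|G(0)|+|G'(0)|.$$

*Proof.* The function $q=\phi'''$ solves $q'''-\sigma q=G''$ with $q'(0)=G(0)$. If $\sigma=1$, it also satisfies $q''(0)=G'(0)$.

Extend $G''$ to $H^2(\mathbb R)$. The Fourier transform gives a solution $q_0$ on the line with $\|q_0\|_{H^5}\lesssim\|G''\|_{H^2}$. The difference $q-q_0$ is a decaying solution of the homogeneous equation. If $\sigma=-1$, it is a multiple of $e^{-Z}$, determined by its first derivative at $0$. If $\sigma=1$, it is a combination of $W$ and $W'$, determined by its first two derivatives at $0$. In both cases this bounds $\|q\|_{H^5}$ as claimed. ∎

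**Proposition 4.2.** *We have $\|L\Psi_D-f\|_{*,D}\lesssim\ell M_1$, $\|\Psi_D\|_{\varepsilon,D}\lesssim1$ and $\|V\|\lesssim\ell^{1/2}$.*

*Proof.* We start from
$$L\Psi_D-f=(L-P)u+\sum_{\rm walls}L(\zeta V),\qquad L-P=\varepsilon(2\partial_y^2+\partial_t^2)\partial_t^2 .$$
By Lemma 2.3(ii), the part $u-\sum\zeta u$ contributes $O(\delta^2M_1)$. Since $w\le\delta$ on the support of $V$, replacing $\zeta V$ by $V$ costs an exponentially small error. It remains to bound $(L-P)v+LV$ for one wall.

*Step 1: cancellation.* Let $N=-p\partial_z+\varepsilon a^2\partial_z^4$. By (2.1),
$$LV=NV+TV+\varepsilon\Delta EV+\varepsilon\partial_z^2E(aV).$$
The operator $N$ annihilates $W(z/\tilde w)$, and $\varepsilon\partial_z^3B=pB$. Hence $NV=\varepsilon p^2(2+p^2)\partial_z^4B$.

Put $\rho=\partial_t^2v+p^2\partial_z^2B$. Using $\partial_t^2=p^2\partial_z^2+E$, we find
$$(L-P)v=\varepsilon(2\partial_y^2+\partial_t^2)\rho-\varepsilon p^2(2+p^2)\partial_z^4B-\varepsilon\partial_z^2E(p^2B).$$
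The terms in $\partial_z^4B$ cancel. For $TV$ we apply Hardy's inequality $\|\phi/z^2\|\lesssim\|\partial_z^2\phi\|$ to the test function. This gives
$$\|(L-P)v+LV\|_*\lesssim\delta^2\|\rho\|+\delta^{-2}\|z^2TV\|+\delta^2\big(\|EV\|+\|E(aV-p^2B)\|\big). \tag{4.1}$$

*Step 2: the explicit terms.* Since $\tilde w/w=(1+p^2)^{2/3}$, each $X\in\{V,aV,p^2B\}$ has the form
$$X=\vartheta(p/\delta)\,p^{4/3}\alpha(t)\,\Theta(z/w,p).$$
Here $\Theta$ is smooth and decays exponentially in its first variable, together with its derivatives. Thus $X$ is supported in $p\ge\delta$, and for $j\le2$,
$$\|z^i\partial_z^kT^jX\|_{L^2_z}\lesssim w^{i-k+1/2}\,p^{4/3}\sum_{r\le j}p^{r-j}|\alpha^{(r)}|. \tag{4.2}$$
In particular,
$$\begin{aligned}
\delta^{-2}\|z^2TX\|_{L^2_z}&\lesssim\ell\,\big(|\alpha'|+\delta^{-1/2}|\alpha|\big),\\
\delta^2\|T^2X\|_{L^2_z}&\lesssim\ell^2\big(|\alpha''|+|\alpha'|+\delta^{-5/6}|\alpha|\big),\\
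\delta^2\big(\|T\partial_zX\|_{L^2_z}+\|\partial_zX\|_{L^2_z}\big)&\lesssim\ell\,\big(|\alpha'|+|\alpha|\big).
\end{aligned}$$
By Lemma 2.3(iii), each right-hand side is $O(\ell M_1)$ in $L^2_t$. This bounds all the terms of (4.1) except the first.

Estimate (4.2) also gives $\|V\|\lesssim\ell^{1/2}$ and $\|V\|_\varepsilon\lesssim1$. Lemma 2.3(i) gives $\|u\|_\varepsilon\lesssim1$.

*Step 3: the term $\rho$.* Let $B_0=\mathbf 1_{p>0}\,p^{-2/3}\alpha W(z/w)$. Applying $\partial_tv=F-\varepsilon\partial_z^4v$ twice gives
$$\rho=(\partial_t-\varepsilon\partial_z^4)F+p^2\partial_z^2(B-B_0)+\varepsilon^2\partial_z^8(v+B_0).$$
The first term contributes $O(\delta^2M_1)$ to $\delta^2\|\rho\|$. The second is supported in $0<p\le2\delta$ and contributes $O(\delta^{11/6}\|\alpha\|)$. Both contributions are smaller than $\ell M_1$.

For the third term, fix $t$. The function $\phi=v+B_0$ solves
$$\varepsilon\partial_z^4\phi-p\,\partial_z\phi=G,\qquad G=F-Tv .$$
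At $z=0$ we have $\partial_z\phi=0$. If $p>0$, the definition of $\alpha$ also gives $\partial_z^2\phi=0$. Apply Lemma 4.1 in the variable $z/w$ and use $w\gtrsim\ell$:
$$\delta^2\|\varepsilon^2\partial_z^8\phi\|_{L^2_z}\lesssim\ell\Big(\delta^2\|\partial_z^2G\|_{L^2_z}+\delta^2\ell^2\|\partial_z^4G\|_{L^2_z}+|G(0)|+\ell|\partial_zG(0)|\Big).$$
If $p=0$, the same bound follows directly from the equation.

By Lemma 2.3(iii), the first two terms in the bracket are $O(M_1)$ in $L^2_t$. On the wall, $G=f$ and $\partial_zG=\partial_zf$. The last two terms are therefore $O(1)$ in $L^2_t$, by (2.3). Hence $\delta^2\|\rho\|\lesssim\ell M_1$. ∎

### 4.2. Proof of Theorem 1

For a compact neighbourhood $K$ of $\Gamma$ in $D$, we have $\|\phi_{|\Gamma}\|\lesssim\|\phi\|_{L^2(K)}+\|\partial_t\phi\|_{L^2(K)}$. By Lemma 2.3(ii), both amplitudes in (3.3) are $O(M_k)$ in $H^k$ for $k\le2$. Lemma 2.1 then gives
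$$\|LB_\Gamma\|_*\lesssim\ell M_1,\qquad\|B_\Gamma\|_\varepsilon\lesssim1,\qquad\|B_\Gamma\|\lesssim\ell^{1/2}.$$

Let $\Psi=\Psi_D+B_\Gamma$. Since $\chi$ depends only on $y$, it commutes with $\partial_t$. Therefore
$$|\langle[L,\chi]\Psi,\phi\rangle|=\varepsilon\Big|\int\big([\Delta,\chi]\Psi\,\Delta\phi-\Delta\Psi\,[\Delta,\chi]\phi\big)\Big|\lesssim\delta\|\Psi\|_\varepsilon\|\phi\|_\varepsilon .$$
For $\phi\in C_c^\infty(\Omega)$, the restriction of $\chi\phi$ to $\mathcal Q$ becomes a test function on $D$ after a cutoff near $t_0$, where $\Psi$ and $f$ vanish. Proposition 4.2 thus gives $\|L(\chi\Psi)-f\|_{*,\Omega}\lesssim\ell M_1$.

We sum over the pieces and add the $O(\delta)$ errors of §§3.1–3.2. The total remainder is $O(\varepsilon^{5/24})$, and Lemma 1.1 bounds $\psi-\psi_{app}$.

The function $\psi^{int}$ is the Sverdrup solution for a forcing within $O(\delta)$ of $\tau$ in $L^2$. The bound on $\psi_H$ is Lemma 2.2. The bounds on $\psi_W$ and $\psi_E$ follow from those on $V$, $B_\Gamma$ and $A$. ∎

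### 4.3. Proof of Theorem 2

(a) Apply Lemma 1.1 with $\varphi=-(1+(y-y_0)^2/\delta^2)^{1/2}$. Since $\sup_y\int\tau^2dx\lesssim1$, we get $\|e^\varphi\psi\|_\varepsilon\lesssim\delta^{1/2}$. Extend $\psi$ by zero. The functions
$$\Lambda_\varepsilon(Y)=\int_I\psi(x,y_0+\delta Y)\,dx$$
are then bounded in $H^2_{loc}(\mathbb R)$. The corresponding functions for $\psi^0$ converge to a nonconstant step function $\Lambda^0$.

Any weak limit point $\Lambda$ is continuous, so $\Lambda\ne\Lambda^0$. By Theorem 1, $\Lambda-\Lambda^0\in L^2(\mathbb R)$, so $\Lambda$ is not affine. By weak lower semicontinuity, neither $\delta^{-1/2}\|\psi-\psi^0\|_{L^2(U)}$ nor $\delta^{3/2}\|\partial_y^2\psi\|_{L^2(U)}$ can tend to zero along a sequence.

(b), (c) Join the given point to $\Gamma_E$ along its zonal segment. Take a thin rectangle $\mathcal Q$ around this path. It meets $\partial\Omega$ only in an eastern arc and, in case (c), a western arc.

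Define $\Psi_E$ on $\Omega\cap\mathcal Q$ by (3.1), with $f=-\tau$ and no mollification. Now $u^0\in H^4$ and $\|A\|_{H^2}\lesssim\ell$. By Lemma 2.1,
$$\|L\Psi_E-f\|_*\lesssim\varepsilon+\delta^2\ell+\ell^2\lesssim\ell^2 .$$
In case (b), let $\Psi=\Psi_E$. In case (c), add the layer (3.3) built from the traces of $\Psi_E$. These traces are bounded in $H^2$, so the remainder becomes $O(\ell)$.

Take a cutoff $\chi=\chi_1(t)\chi_2(y)$ equal to $1$ near the path and vanishing near $\partial\mathcal Q\cap\overline\Omega$. The eastern side of $\mathcal Q$ is on land, so $\chi_1$ can be chosen nonincreasing. There is then a weight $\Phi=\Phi_1(t)+\Phi_2(y)$ as in (1.2), vanishing near the path, with $\Phi\le-2$ on $\operatorname{supp}\nabla\chi$.

Apply (1.2) to $\chi(\psi-\Psi)$, with $R_2=[L,\chi](\psi-\Psi)$ and $\|R_2\|_*\lesssim1$. This proves (b). It also proves (c), because $\Psi$ differs from $\psi^0-\psi^0_{|\Gamma_W}W(z/\mu)$ by $O(\ell)$ in the energy norm, by Lemma 2.1. ∎

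### 4.4. Proof of Theorem 3

We keep the partition of §3.1 but do not mollify. The main task is to improve a remainder in a channel by a fixed power of $\varepsilon$. Set
$$\gamma=\tfrac1{48},\qquad\kappa=\varepsilon^\gamma,\qquad\vartheta_\pm=\vartheta(\pm p/\kappa).$$
Note that $\ell/\delta=\varepsilon^{4\gamma}$.

**Classes of remainders.** Let $\mathcal X^m$ consist of the families of smooth functions on $\overline D$ that vanish for $t\le t_0'$ and satisfy
$$\|(\ell\partial_y)^k(\delta T)^jF\|_{L^2(D)}+\|(\delta\partial_y)^k(\delta T)^jF\|_{L^2(K)}\lesssim\varepsilon^m$$
for all $j,k$ and all compact $K$ avoiding the walls. Put
$$\mathcal R^m=\mathcal X^m+(\delta\partial_y)^2\mathcal X^m .$$
Let $\mathcal B^m$ consist of the families $A(t)$, vanishing for $t\le t_0'$, with $\|(\delta\partial_t)^jA\|\lesssim\varepsilon^m$ for all $j$. The following properties come directly from the definitions.

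- $\mathcal X^m$ and $\mathcal R^m$ are stable under $\ell\partial_y$, under $\delta T$, and under multiplication by $\vartheta_\pm$ or by a fixed smooth function.
- $\mathcal R^m\subset\mathcal X^{m-1/6}$, and elements of $\mathcal R^m$ are $O(\varepsilon^m)$ in $\|\cdot\|_*$ and in $|\cdot|_*$.
- Wall traces of elements of $\mathcal X^m$ lie in $\mathcal B^{m-1/6}$.

Some functions below are defined for all $z>0$ and are exponentially small, with their derivatives, for $z\ge3z_0$. We tacitly cut them off there. We need four facts.

**(A)** *If $R\in\mathcal R^m$ and $Pu=R$ with zero data, then $u$ and $(\delta\partial_y)^2u$ lie in $\mathcal X^m$. Hence $\partial_tu\in\mathcal R^m$.*

Multiply (2.5), with $R$ in place of $f$, by $\delta^k$. Induction gives $|(\delta T)^ku|\lesssim\varepsilon^m$ for all $k$. The argument of Lemma 2.3(ii), applied to $u$ itself, gives the bounds on $K$. In the collar, $F\in\mathcal R^m$, so $\ell(\delta\partial_z)^2F\in\mathcal X^m$. Apply $\delta^k(\ell\partial_z)^i$ to (2.6). The case $i=0$ is handled as before, and induction on $i$ gives all the $z$-derivatives.

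**(B)** *If $\partial_tu\in\mathcal R^m$, then modulo $\mathcal R^{m+\gamma}$,*
$$(L-P)u\equiv-\sum_{\rm walls}(\vartheta_++\vartheta_-)\,p(2+p^2)\,(\ell\partial_z)^3(\zeta\partial_tu). \tag{4.3}$$

Indeed, $(L-P)u=\big(2(\ell\partial_y)^2+(\ell\partial_t)^2\big)\ell\partial_t(\partial_tu)$. Away from the walls, $\ell\partial_t$ gains a factor $\varepsilon^{4\gamma}$. In a collar, $\ell\partial_t=-p\,\ell\partial_z+\varepsilon^{4\gamma}\delta T$. Finally, $p(1-\vartheta_+-\vartheta_-)$ is $O(\kappa)$ with all its $\delta\partial_t$-derivatives.

**(C)** *In a collar, $L-N$ maps $\mathcal R^{m+1/3}$ into $\mathcal R^{m+4\gamma}$. Moreover, let $A\in\mathcal B^m$ be supported in $|p|\ge\kappa$, let $\operatorname{Re}\lambda<0$, and let $\hat w\in\{w,\tilde w\}$. Then $Ae^{\lambda z/\hat w}\in\mathcal R^{m+1/3-\gamma}$.*

The first claim follows from (2.1): the operators $\ell T$ and $\ell^2E$ gain $\varepsilon^{4\gamma}$, while $\ell^2\Delta$ preserves the classes. For the second, write
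$$e^{\lambda z/\hat w}=(\delta\partial_z)^2\big[(\hat w/\lambda\delta)^2e^{\lambda z/\hat w}\big]$$
and use $\ell\lesssim\hat w\lesssim\ell\kappa^{-1/3}$.

**(D)** *Let $b\in\{1,a^2\}$, and let $F$ belong to $\mathcal X^m$ or to $\mathcal R^m$, with support in $z\le2z_0$. Then $(\varepsilon b\,\partial_z^3-p)G=\vartheta_\pm pF$ has a solution $G$ in the same class, vanishing where $\vartheta_\pm$ does.*

The operator commutes with $\partial_z$, so it suffices to treat $\mathcal X^m$. Extend $F$ to $z<0$ by Seeley's operator [S] in the variable $z/\ell$. This operator is bounded from $H^k(\mathbb R_+)$ to $H^k(\mathbb R)$ for every $k$, and it commutes with $T$. Then apply the Fourier multiplier
$$\vartheta_\pm\big(\pm(i\hat w\xi)^3-1\big)^{-1},\qquad\hat w^3=\varepsilon b/|p| .$$
It is bounded with all its $\delta\partial_t$-derivatives. Its kernel decays exponentially at the scale $\hat w\le\delta$, so the bounds away from the wall are also preserved.

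**One cycle.** Let $R\in\mathcal R^m$. We build a function $\Psi$ that satisfies the wall conditions and has $L\Psi-R\in\mathcal R^{m+1/72}$. Put $m'=m-\gamma/3$, so that $m'+\gamma=m+1/72$.

*Step 1.* Let $u_1$ be given by (A). For each wall and each sign, let $G_\pm$ be given by (D), with $b=a^2$ and $F=\zeta\partial_tu_1$. Set
$$v_\pm=\ell\,(2+p^2)(\ell\partial_z)^2G_\pm\in\mathcal R^{m+1/3}.$$
Then $Nv_\pm$ cancels the corresponding term of (4.3), and $(L-N)v_\pm\in\mathcal R^{m+4\gamma}$ by (C).

The traces of $v_\pm$ and $\ell\partial_zv_\pm$ lie in $\mathcal B^m$. We cancel both traces of $v_+$ with the profiles $W(z/\tilde w)$ and $W'(z/\tilde w)$. We cancel the trace of $\partial_zv_-$ with $e^{-z/\tilde w}$. The amplitudes lie in $\mathcal B^{m'}$, because $\tilde w/\ell\lesssim\kappa^{-1/3}$. These layers are annihilated by $N$, so their remainders lie in $\mathcal R^{m'+3\gamma}$ by (C). What is left is a boundary value $d\in\mathcal B^{m'}$ on each wall.

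*Step 2.* Let $Pu_2=0$, with $u_2=-d$ and $\partial_zu_2=0$ on the walls, and zero initial data.

The function $P(d\,\zeta(z/\ell))$ is a sum of terms $\ell^{-1}A(t)\Theta(z/\ell)$, with $A\in\mathcal B^{m'}$ and $\Theta$ of bounded support. Integrating $\Theta$ twice from infinity shows that these terms lie in $\mathcal R^{m'}$. Fact (A), applied to $u_2+\sum d\,\zeta(z/\ell)$, gives $u_2,(\delta\partial_y)^2u_2\in\mathcal X^{m'}$. Thus (4.3) holds for $u_2$, modulo $\mathcal R^{m'+\gamma}$.

We remove its $\vartheta_+$ terms as in Step 1. This leaves no boundary value, and the new remainders lie in $\mathcal R^{m'+\gamma}$.

*Step 3.* The $\vartheta_-$ terms for $u_2$ need no correction. To see this, let $v=\zeta u_2$ and $q=(\delta\partial_z)^3v$. The function $Pv$ lies in $\mathcal X^{m'}$ and vanishes near the wall. The equation gives
$$(\varepsilon\partial_z^3-p)q=\delta(\delta\partial_z)^2(Pv-Tv)\in\mathcal X^{m'},\qquad\ell\partial_zq_{|z=0}=\ell\delta^{-1}d'\in\mathcal B^{m'-1/6}.$$
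For $p<0$, the decaying homogeneous solutions are the multiples of $e^{-z/w}$. By (D),
$$\vartheta_-q=G/p+c(t)\,e^{-z/w},\qquad G/p\in\mathcal X^{m'-\gamma}.$$
The value of $\partial_zq$ at $z=0$ shows that $c\in\mathcal B^{m'-1/6-4\gamma/3}$. By (C), $\vartheta_-q\in\mathcal X^{m'-3\gamma}$. Up to a term of $\mathcal X^{m'+1/4}$ supported away from the wall,
$$\vartheta_-(\ell\partial_z)^3(\zeta\partial_tu_2)=-\varepsilon^{4\gamma}(\delta\partial_z)^2(\ell\partial_z)^2(\vartheta_-q)\in\mathcal R^{m'+\gamma}.$$
This completes the cycle.

Starting from $R=f\in\mathcal R^0$, finitely many cycles give $\Psi_D\in\mathcal X^{-1}$ with $\|L\Psi_D-f\|_*\lesssim\varepsilon^\nu$. The transversal coasts are handled by the classical recursion of Vishik and Lyusternik [VL], as follows.

**The western end.** Put $Z=z/\mu$. Let $\mathcal P^m$ consist of the finite sums of terms $A(y)Z^je^{\lambda Z}$, where $\lambda^2+\lambda+1=0$ and $|(\delta\partial_y)^kA|\lesssim\varepsilon^m$ for all $k$. By the interior bounds in $\mathcal X^{-1}$, the traces of $\Psi_D$ on $\Gamma$ are cancelled by an element of $\mathcal P^{-2}$.

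By (2.1), $\ell L$ equals $a^{-2/3}(\partial_Z^4-\partial_Z)$ plus an operator mapping $\mathcal P^m$ into $\mathcal P^{m+1/12}$. The first operator maps $\{X\in\mathcal P^m:X=\partial_ZX=0\text{ at }Z=0\}$ onto $\mathcal P^m$. Finitely many corrections therefore reduce the remainder to $O(\varepsilon^\nu)$.

**The eastern patches.** In the variables $(y,Z)$,
$$\ell L=a^{-2/3}(\partial_Z^4+\partial_Z)+\sum_{i=1}^4\ell^iL_i .$$
The $L_i$ do not depend on $\varepsilon$, and they preserve finite sums of terms $A(y)Z^je^{-Z}$. We take $\Psi_E=\sum_{k\le k_0}\ell^k(u^k+B^k)$, with $u^0$ as in (3.1) and $B^0=0$. For $k\ge1$ we solve successively
$$a^{-2/3}(\partial_Z^4+\partial_Z)B^k=-\sum_iL_iB^{k-i},\qquad\partial_ZB^k_{|Z=0}=-a^{2/3}\partial_tu^{k-1}_{|z=0},$$
$$\partial_tu^k=-\Delta^2u^{k-3},\qquad u^k_{|z=0}=-B^k_{|Z=0}.$$
Terms with negative index are zero. At the last step we take $\partial_tu^{k_0}=0$ instead, so that both boundary conditions hold exactly. The remainder is $O(\ell^{k_0})$. The cutoff $\zeta$ leaves a forcing that is bounded in $C_c^\infty(\Omega)$, and we pass it to the rectangles as before.

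**The cutoff in latitude.** Let $\Psi$ be the function obtained on $\Omega\cap\mathcal Q$. Its energy norm is bounded by a fixed power of $1/\varepsilon$. Take a cutoff $\chi_1(y)$, supported in $|y-y_0|<r$, equal to $1$ near $\operatorname{supp}\chi'$, and such that $\chi_1f=0$.

Apply (1.2) to $\chi_1\Psi$, with $\Phi=\Phi(y)$ and $R_2=[L,\chi_1]\Psi$. It shows that $\Psi$ is $O(\varepsilon^\nu)$ in the energy norm near $\operatorname{supp}\chi'$. Hence $\|[L,\chi]\Psi\|_*\lesssim\varepsilon^\nu$. We sum the pieces and conclude with Lemma 1.1. ∎

## 5. Discussion

In [DS] it was left open whether an interior layer can be matched with a horizontal coast, which (H3) forbids. It was also left open whether such a layer might destabilize the western layer when (H4) fails. Theorem 1 covers both configurations.

As in [DS], the parabolic terms depend on $\varepsilon$ through the geometry, so they are not fixed profiles. We do not claim that the exponent $5/24$, or the gain $1/72$ per cycle, is optimal. We have not treated domains with corners or the nonlinear model.

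## Appendix. Islands: proof of Proposition 4

Choose smooth functions $e_j$ equal to $1$ near $C_j$ and to $0$ near the rest of $\partial\Omega$. Put $e_c=\sum c_je_j$. Then $\psi-e_c$ solves (1.1) with the forcing
$$\tau_c=\tau-\partial_xe_c+\varepsilon\Delta^2e_c .$$
Multiply the equation by $e_j$ and use $\int_{C_j}n_x=0$. The circulation conditions become
$$-\int_\Omega\psi\,(\partial_xe_j+\varepsilon\Delta^2e_j)=\int_\Omega\tau e_j+\omega_j. \tag{A.1}$$
This is a linear system for $c$, with a matrix $\mathsf M^\varepsilon$.

Define $c^{app}$ by imposing (A.1) on $e_c+\psi_{app}[\tau_c]$. The approximate solution is this function with $c=c^{app}$. The coefficients of the two systems are bounded. They differ by $O(\varepsilon^{5/24})$, or by $O(\varepsilon^\nu)$ in the setting of Theorem 3. The functions multiplying the $c_j$ have bounded energy norm, by Lemma 1.1. It therefore suffices to show that $\mathsf M^\varepsilon$ has an invertible limit.

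On a zonal segment, let $c_E$ and $c_W$ be the values of $e_c$ at the eastern and western ends. For $\tau=0$, Theorem 1 shows that the solution with boundary constants $c$ converges in $L^2$ to $c_E$. Hence $\mathsf M^\varepsilon$ has a limit $\mathsf M$, and
$$c\cdot\mathsf Mc=-\int\sum_{\rm segments}c_E(c_E-c_W)\,dy=-\frac12\int\sum_{\rm segments}(c_E-c_W)^2\,dy .$$
The second equality uses $\int_\Omega\partial_x(e_c^2)=0$.

If this form vanishes, then $c_E=c_W$ on every segment at almost every latitude. Choose such a latitude crossing the island $j$. Summing $c_E-c_W$ over the segments to the west of a point of that island gives $c_j=0$. Thus the form is negative definite, and $\mathsf M$ is invertible. ∎
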